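\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\underline{Proof:} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\II}{I^{(2)}}
\newcommand{\smti}{\textsc{max-smti}}

\title{Optimal Approximation Ratios for Weakly Popular Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every two-sided market with ties has a weakly popular matching, but a largest one is NP-hard to find. Cs\'aji and Glitzner compute a weakly popular matching whose size is at least $\frac34$ of the optimum and at least $\frac45$ of the size of any weakly stable matching. We improve both guarantees when ties occur on one side only, to
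$1-1/(2e-(e-1)\ln(e-1))>0.778$ and $2e/(2e+1)>0.844$.

We then prove that all four constants are optimal under the Unique Games Conjecture. Previously only $\frac34$ was known to be optimal, and only under the strong Unique Games Conjecture or the Small Set Expansion Hypothesis. With the recently announced proof of the Unique Games Conjecture, our bounds require only $\mathrm P\ne\mathrm{NP}$. The same reduction settles the maximum weakly stable matching problem: the known ratios $\frac23$ for arbitrary ties and $e/(e+1)$ for one-sided ties are both optimal.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A central matching scheme should match many agents, and its outcome should be hard to overturn. Stability \cite{GS} protects an outcome against pairs of agents. Popularity \cite{Gar} protects it against a majority vote, and often permits larger matchings. When preferences contain ties, however, a popular matching need not exist \cite{CHK}.

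Cs\'aji and Glitzner \cite{CG} restored existence by letting an agent vote against any change of partner that is not an improvement. This gives \emph{weak popularity}, or \emph{$\gamma$-popularity} if an improvement counts only when it reaches a threshold. Their main theorem provides, in linear time, a $\gamma$-popular matching whose size is at least $\frac23$ of that of any matching, $\frac34$ of that of any $\gamma$-popular matching, and $\frac45$ of that of any $\gamma$-min stable matching.

The first ratio cannot be improved for reasons of existence. The second was shown to be optimal under complexity hypotheses that concern graph expansion, by a reduction with ties on both sides. The third was shown to be tight for their algorithm. This leaves open what can be achieved against the stable benchmark, whether the expansion hypotheses are needed, and whether one can do better with one-sided ties. The last case occurs in practice, for example in the Scottish data studied in \cite{CG}.

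\subsection{Our contributions}

We answer all three questions. Throughout, $e$ is Euler's number and
\[
\kappa=2e-1-(e-1)\ln(e-1)=3.5064\ldots
\]

\begin{theorem}\label{thm:alg}
Given an instance with one-sided ties, one can compute in polynomial time a weakly popular matching $M$ such that
\begin{itemize}
\item $|M|\ge\frac23|N|$ for every matching $N$,
\item $|M|\ge\frac{\kappa}{\kappa+1}|N|$ for every weakly popular matching $N$, and
\item $|M|\ge\frac{2e}{2e+1}|N|$ for every weakly stable matching $N$.
\end{itemize}
\end{theorem}

The algorithm of \cite{CG} cannot give these bounds, since the examples there that attain $\frac34$ and $\frac45$ have one-sided ties. Our algorithm solves linear programs, so it does not run in linear time.

Table~\ref{tab} lists the ratios that are now achievable. Our second theorem says that each of them is best possible.

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
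\toprule
Output & Benchmark & Two-sided ties & One-sided thresholds & One-sided ties\\
\midrule
popular & popular & $3/4$ & $3/4$ & $\kappa/(\kappa+1)=0.7780\ldots$\\
popular & stable & $4/5$ & $4/5$ & $2e/(2e+1)=0.8446\ldots$\\
stable & stable & $2/3$ & $2/3$ & $e/(e+1)=0.7310\ldots$\\
\bottomrule
\end{tabular}
\caption{Optimal ratios. Popular means weakly or $\gamma$-popular, and stable means weakly or $\gamma$-min stable. The algorithms for the first two rows come from \cite{CG} and Theorem~\ref{thm:alg}. Those for the last row come from \cite{McD,Kir,CKY,LP}.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:hard}
Assume the Unique Games Conjecture. Let $\rho$ be an entry of Table~\ref{tab} and let $\varepsilon>0$. Given an instance of the corresponding class and a number $s$, it is NP-hard to distinguish between the following cases:
\begin{itemize}
\item some matching of the benchmark kind has at least $s$ edges;
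\item every matching of the output kind has at most $(\rho+\varepsilon)s$ edges.
\end{itemize}
In the two columns for ties, this holds even for simple graphs.
\end{theorem}

A proof of the Unique Games Conjecture (UGC) was released in September 2026 \cite{OAI}. Given that result, Theorem~\ref{thm:hard} is an unconditional NP-hardness statement. We keep the hypothesis visible because the proof in \cite{OAI} is recent. We use only its statement.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} reviews earlier work and fixes the definitions. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Related work}

The problem of finding a largest weakly stable matching is called \smti. McDermid \cite{McD} gave a $\frac23$-approximation, which was simplified by Kir\'aly \cite{Kir} and extended to thresholds in \cite{CKY}. For one-sided ties, Iwama, Miyazaki and Yanagisawa \cite{IMY} used a linear program to break ties, and gave instances whose integrality gap tends to $1+1/e$. Lam and Plaxton \cite{LP} matched this gap with an $e/(e+1)$-approximation. Our algorithm runs their priority scheme on the two-level instance that underlies the work of Kavitha \cite{Kav}, Cseh and Kavitha \cite{CK}, and Cs\'aji and Glitzner \cite{CG}. The new ingredients are the scaling of the priorities on the two levels and the accompanying analysis.

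Under the UGC \cite{Khot}, the best lower bounds for \smti\ that we know of exclude ratios above $\frac34$ in general and above $\frac45$ for one-sided ties \cite{HIMY,Yan}. Dudycz, Manurangsi and Marcinkowski \cite{DMM} reached $\frac23$ under the strong UGC \cite{BK} or the Small Set Expansion Hypothesis \cite{RS}. Neither hypothesis is known to follow from the UGC. The hardness of $\frac34$ in \cite{CG} is derived from \cite{DMM}. We know of no earlier lower bound matching $e/(e+1)$, under any hypothesis.

Our reduction borrows several ideas. Matching nearly complementary vectors in the long-code graph of Khot and Regev \cite{KR} is due to Dudycz, Lewandowski and Marcinkowski \cite{DLM}. Turning an integrality gap into a dictatorship test follows Kumar, Manokaran, Tulsiani and Vishnoi \cite{KMTV}, and our one-sided gadget is modelled on the gap instances of \cite{IMY}. Sparsification by expanders goes back to \cite{PY}, and the single-edge gadgets of Section~\ref{sec:layer} come from \cite{CG}. What is new is the use of preferences over many scales in place of an expansion hypothesis.

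\subsection{Formal definitions}

An instance $I$ consists of a bipartite multigraph $G=(U,W;E)$, whose vertices we call \emph{men} and \emph{women}, together with preferences. Each agent $v$ has a value $p_v(g)$ and a threshold $\gamma_g^v>0$ for every edge $g$ in the set $E(v)$ of incident edges. We say that $v$ \emph{prefers} $g$ to $f$, written $g\succ_v f$, if $p_v(g)\ge p_v(f)+\gamma^v_g$. Every edge is preferred to $\emptyset$. The relations $\succ_v$ are strict partial orders, and all notions below depend only on them. For a matching $M$, let $M(v)$ be its edge at $v$, or $\emptyset$ if there is none.

\paragraph{Ties and thresholds.}
An instance is \emph{ordinal} if $g\succ_v f$ holds exactly when $p_v(g)>p_v(f)$. In that case we write $g\sim_v f$ for equal values, and $g\succeq_v f$ for $p_v(g)\ge p_v(f)$. An instance has \emph{one-sided thresholds} if $\succ_u$ is a total order for every man $u$. If it is also ordinal, it has \emph{one-sided ties}.

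\paragraph{Stability.}
An edge $g=(u,w)$ \emph{blocks} $M$ if $g\succ_u M(u)$ and $g\succ_w M(w)$. A matching without blocking edges is \emph{stable}. This is $\gamma$-min stability in general and weak stability in ordinal instances.

\paragraph{Popularity.}
When $M$ is challenged by $N$, agent $v$ votes $0$ if $N(v)=M(v)$, votes $-1$ if $N(v)\succ_v M(v)$, and votes $+1$ otherwise. The matching $M$ is \emph{$\gamma$-popular} if the sum of the votes is non-negative for every $N$. In ordinal instances we say \emph{weakly popular}.

\paragraph{The two-level instance.}
The instance $\II$ has the same agents as $I$ and two copies $(g,0),(g,1)$ of every edge $g$. The second component is the \emph{level}. Copies of equal level are compared as in $I$. Men prefer any copy of level $0$ to any copy of level $1$, and women do the opposite. A matching of $\II$ \emph{projects} to a matching of $I$ by forgetting the levels. If $I$ has one-sided ties, then so does $\II$.

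\subsection{Two observations}

A \emph{refinement favouring $M$} extends each $\succ_v$ to a total order in which the edges above $M(v)$ are exactly those with $g\succ_v M(v)$. It exists: list these edges first, then $M(v)$, then the remaining edges. Passing to such a refinement changes neither the edges blocking $M$ nor the votes cast when $M$ is challenged.

\begin{prop}[{\cite[Section 4.2]{CG}}]\label{prop:two}
The projection of a stable matching of $\II$ is $\gamma$-popular in $I$. Some largest $\gamma$-popular matching is such a projection.
\end{prop}

We recall the reason. For strict preferences, these projections are largest popular matchings \cite{Kav,CK}. For the first statement, apply this in a refinement favouring the projection. For the second, apply it in a refinement favouring a largest $\gamma$-popular matching.

\begin{lemma}\label{lem:repair}
Let $N$ be a matching and let $Z$ be a set of agents that meets every edge blocking $N$. Then some stable matching has at least $|N|-|Z|$ edges.
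\end{lemma}

\begin{proof}
Let $S$ be stable in a refinement favouring $N$. Then $S$ is also stable in the original instance. We argue in the refinement. Consider a component $v_0v_1\ldots v_{2k+1}$ of $S\triangle N$ that has more edges of $N$ than of $S$, and suppose that none of its edges blocks $N$. Agent $v_0$ prefers $N$. Hence $v_1$ prefers $S$, hence $v_2$ prefers $N$, and so on. Then the last edge blocks $S$, a contradiction. So every such component meets $Z$, and $|N|-|S|\le|Z|$.
\end{proof}

\section{Computing large weakly popular matchings with one-sided ties}\label{sec:alg}

\subsection{Bids and prices}

Let $I'$ be an instance with one-sided ties and edge set $E'$. Later it will be $I$ or $\II$. For $x\in\mathbb R_{\ge0}^{E'}$ and $g=(u,w)$, put $q_g=x(\{f\in E'(u):f\succ_u g\})$. The program $\LP(I')$ maximises $x(E')$ subject to
\[
x(E'(v))\le1\quad\text{for all }v,\qquad
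q_g+x(\{f\in E'(w):f\succeq_w g\})\ge1\quad\text{for all }g=(u,w).
\]
Since men have strict preferences, the characteristic vector of any stable matching is feasible.

The next lemma is a form of the priority procedure of Lam and Plaxton \cite{LP}. We prove it by duplicating edges.

\begin{lemma}\label{lem:bid}
Let $\theta:E'\to[0,\Theta]$ satisfy $\theta(f)\le\theta(g)$ whenever a man prefers $f$ to $g$. From the order of the values of $\theta$, one can compute in polynomial time a stable matching $M$ for which there are \emph{bids} $r_v\in[0,\Theta]$ with the following properties.
\begin{enumerate}
\item[(B1)] If $g=(u,w)\in M$, then $r_u=r_w\ge\theta(g)$. An unmatched man has bid $\Theta$.
\item[(B2)] Let $g=(u,w)$, where $u$ is unmatched or $\theta(g)<r_u$. Then $w$ is matched, and either $M(w)\succ_w g$, or $M(w)\sim_w g$ and $r_w\ge r_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
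Let $\theta_1<\dots<\theta_m$ be the values of $\theta$, and put $\theta_{m+1}=\Theta$. Take $m$ consecutive groups of $|U|+1$ \emph{stages} each, numbered from $1$. An edge with $\theta(g)=\theta_i$ gets one copy for every stage in groups $i,\dots,m$. A man ranks copies by stage, earlier being better, and within a stage by his own preferences. A woman ranks copies by her own preferences and then by stage, later being better. Break the remaining ties arbitrarily, compute a stable matching \cite{GS}, and let $M$ be its projection.

Suppose that $g=(u,w)$ and $g\succ_u M(u)$. Then $g$ has a copy that $u$ prefers to his own: the one at his current stage, or any copy if he is unmatched. This copy does not block, so $M(w)\succeq_w g$. Thus $M$ is stable.

Each group $i$ contains a stage $t_i$ that the matching does not use. Put $t_0=0$ and $t_{m+1}=\infty$. A pair matched at a stage between $t_{i-1}$ and $t_i$ receives the bid $\theta_i$, and unmatched men receive $\Theta$. This gives (B1).

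For (B2), let $u$ be matched between $t_{i-1}$ and $t_i$, or let $u$ be unmatched and $i=m+1$. The edge $g$ has a copy at stage $t_{i-1}$, and $u$ prefers it. As it does not block, $w$ holds a better edge, or a tied edge at a stage after $t_{i-1}$. In the latter case $r_w\ge\theta_i=r_u$.
\end{proof}

For $t,p\in[0,1]$, let $h(t,p)=\frac{p-t}{1-t}$ if $t<p$, and $h(t,p)=0$ otherwise. This function is non-increasing in $t$ and non-decreasing in $p$. With the convention $0\ln0=0$,
\begin{equation}\label{eq:int}
\int_0^1h(t,p)\,dt=p+(1-p)\ln(1-p).
\end{equation}

Fix a feasible solution $x$ of $\LP(I')$. Given a woman $w$, an edge $f\in E'(w)$ and $p\in[q_f,1]$, put $s=x(\{g\in E'(w):f\succ_w g\})$ and
\[
b_{f,p}(g)=\begin{cases}1&\text{if }f\succ_w g,\\ h(s,p)&\text{if }f\sim_w g,\\ 0&\text{if }g\succ_w f.\end{cases}
\]
The constraints of $\LP(I')$ give $s\le q_g$ for every $g\sim_w f$. In particular $s\le p$. Therefore
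\begin{equation}\label{eq:b}
\sum_{g\in E'(w)}x_g\,b_{f,p}(g)\le s+(1-s)h(s,p)=p,
\qquad b_{f,p}(g)\ge h(q_g,p)\ \text{ for }g\sim_w f .
\end{equation}

We compare $x$ with a matching by putting prices on the edges.

\begin{lemma}\label{lem:count}
Let $M$ be a matching on the same agents and let $\pi:E'\to[0,C]$. Suppose that the edges of unmatched women have price $0$, and that the edges $g$ of unmatched men with $x_g>0$ have price $C$. Suppose also that for each matched pair $(u,w)$ there is a function $\varphi:[0,1]\to[0,C]$ such that $\pi(g)\ge\varphi(t)$ for all $g\in E'(u)$ and $t\in[q_g,q_g+x_g)$, and such that the \emph{excess}
\[
\sum_{g\in E'(w)}x_g\pi(g)-\int_0^1\varphi(t)\,dt
\]
is at most $c$. Then $|M|\ge\frac{C}{C+c}\,x(E')$.
\end{lemma}

\begin{proof}
Divide $Cx_g$ between the ends of $g$, giving $x_g\pi(g)$ to the woman and $x_g(C-\pi(g))$ to the man. Unmatched agents receive nothing. The intervals $[q_g,q_g+x_g)$ of a man are disjoint subsets of $[0,1]$, so a matched man receives at most $C-\int_0^1\varphi$. Hence every pair receives at most $C+c$.
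\end{proof}

\subsection{Approximation algorithm}

Let $I$ have one-sided ties, and put $\lambda_0=e-1$ and $\lambda_1=e$.
\begin{enumerate}
\item Solve $\LP(\II)$. Apply Lemma~\ref{lem:bid} to $\II$ with $\Theta=e$ and $\theta(g)=\lambda_\ell\,q_g$ for each copy $g$ of level $\ell$. Call the result $M_1$.
\item Solve $\LP(I)$. Apply Lemma~\ref{lem:bid} to $\II$ with $\Theta=2$ and $\theta(g,\ell)=\ell+q_g$ for each edge $g$ of $I$. Call the result $M_2$.
\item Return the projection of the larger of $M_1$ and $M_2$.
\end{enumerate}
Both functions $\theta$ are non-decreasing along every man's list. Sorting their values requires only comparing $e$ with rationals of polynomial length. This takes polynomial time, because $e$ has finite irrationality measure.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The output is weakly popular by Proposition~\ref{prop:two}. In a stable matching of $\II$, all neighbours of an unmatched man are matched at level $1$, and all neighbours of an unmatched woman are matched at level $0$. So there is no augmenting path with one or three edges, which gives the ratio $\frac23$. By Proposition~\ref{prop:two}, the optimum of $\LP(\II)$ bounds the size of every weakly popular matching. It therefore suffices to prove the following two claims.

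\begin{claim}
If $x$ is the solution found in Step 2, then $|M_2|\ge\frac{2e}{2e+1}\,x(E)$.
\end{claim}
\begin{claimproof}
We price the edges of $I$, with $C=2$. An unmatched woman sets all her prices to $0$. A woman who holds $(f,\ell)$ with bid $r$ sets $\pi=\ell+b_{f,p}$, where $p=\min\{1,r-\ell\}$. Here $p\ge q_f$ by (B1). By \eqref{eq:b}, her sum $\sum x_g\pi(g)$ is at most $r$.

Let $g\in E(u)$ and $\ell\in\{0,1\}$. If $u$ is unmatched or $\ell+q_g<r_u$, then (B2) for the copy $(g,\ell)$ and \eqref{eq:b} give
\[
\pi(g)\ge\ell+h(q_g,\min\{1,r_u-\ell\}).
\]
Note that $x_g>0$ implies $q_g<1$, and so $h(q_g,1)=1$. Thus such edges have price $2$ at an unmatched man.

For a matched man with bid $r\le1$, take $p=r$ and $\varphi=h(\cdot,p)$. If $r>1$, take $p=r-1$ and $\varphi=1+h(\cdot,p)$; here the displayed bound is used with $\ell=1$ when $q_g<p$, and with $\ell=0$ otherwise. In both cases \eqref{eq:int} bounds the excess by $-(1-p)\ln(1-p)\le1/e$. Lemma~\ref{lem:count} completes the proof.
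\end{claimproof}

\begin{claim}
If $x$ is the solution found in Step 1, then $|M_1|\ge\frac{\kappa}{\kappa+1}\sum_g x_g$.
\end{claim}
\begin{claimproof}
We price the edges of $\II$, with $C=\kappa$. Put
\[
A=\kappa-e=(e-1)(1-\ln(e-1))>0,\qquad p_\ell(r)=\min\{1,r/\lambda_\ell\}.
\]
An unmatched woman sets all her prices to $0$. A woman who holds a copy $f$ of level $\ell$ with bid $r$ sets $\pi=A+\lambda_\ell\,b_{f,p_\ell(r)}$. Again $p_\ell(r)\ge q_f$ by (B1), and by \eqref{eq:b} her sum is at most $A+r$.

Let $g$ be a copy of level $\ell$ at a man $u$, and suppose that $u$ is unmatched or $\lambda_\ell q_g<r_u$. By (B2), the woman of $g$ holds a copy of level at least $\ell$, and
\begin{equation}\label{eq:price}
\pi(g)\ge A+\lambda_\ell\,h(q_g,p_\ell(r_u)).
\end{equation}
If $u$ is unmatched, all his neighbours hold copies of level $1$. So his copies of level $0$ have price $A+e=\kappa$. By \eqref{eq:price}, so do his copies of level $1$ with $x_g>0$.

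Now let $u$ be matched with bid $r$. Write $p_\ell=p_\ell(r)$, and let $\tau$ be the total $x$-value of his copies of level $0$. These copies have the intervals that fill $[0,\tau)$. We show that the excess $X$ is at most $1$ for a suitable $\varphi$.

\emph{Case 1: $r\le(e-1)\tau$.} Then $p_0\le\tau$. By \eqref{eq:price}, we may take $\varphi(t)=A+(e-1)h(t,p_0)$ for $t<p_0$, and $\varphi(t)=0$ otherwise. With $y=1-p_0$, equation \eqref{eq:int} gives
\[
X\le Ay-(e-1)y\ln y .
\]
This concave function attains its maximum, which is $1$, at $y=1/(e-1)$.

\emph{Case 2: $r>(e-1)\tau$.} Now (B2) applies to all copies of level $0$ at $u$. So all his neighbours are matched and all his prices are at least $A$. By \eqref{eq:price}, we may take
\[
\varphi(t)=A+(e-1)h(t,p_0)\ \text{ for }t<\tau,\qquad \varphi(t)=A+e\,h(t,p_1)\ \text{ for }t\ge\tau .
\]
Put $d=e-r$ and $z=1-\tau$, so that the case hypothesis reads $d-1<(e-1)z$. For $t<\tau$ we have $(e-1)h(t,p_0)=e-1-\frac{(d-1)^+}{1-t}$, and for $t<1$ we have $e\,h(t,p_1)=\bigl(e-\frac d{1-t}\bigr)^+$. Hence
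\[
X\le1-d+(e-1)z-(d-1)^+\ln z-\int_0^z\Bigl(e-\frac dv\Bigr)^+dv ,
\]
where the logarithmic term is absent if $d\le1$. We use the inequalities $1-z+\ln z\le0$ and $-z\ln z\le1/e$.

Suppose that $d<ez$. The integral equals $ez-d-d\ln(ez/d)$, so
\[
X\le1-z+d\ln(ez/d)-(d-1)^+\ln z .
\]
If $d\le1$, this is at most $1$, because $d\ln(ez/d)\le z$. If $d>1$, it equals $(1-z+\ln z)+d\ln(e/d)$, which is at most $1$.

Suppose that $d\ge ez$, so that the integral vanishes. If $d\le1$, then $X\le1-z\le1$. If $d>1$, then
\[
X\le(e-1)z-(d-1)(1+\ln z).
\]
For $z\le1/e$ we use $d-1<(e-1)z$ and obtain $X\le-(e-1)z\ln z<1$. For $z>1/e$ we use $d\ge ez$ and obtain $X\le(1-z+\ln z)-ez\ln z\le1$.

Thus Lemma~\ref{lem:count} applies with $c=1$.
\end{claimproof}
This proves the theorem.
\end{proof}

\section{Inapproximability results}\label{sec:hard}

We first build \emph{cores}. These are instances in which it is hard to tell whether some nearly stable matching leaves many agents unmatched, or every stable matching is nearly perfect. We then connect cores to prove Theorem~\ref{thm:hard}.

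A core has one cloud of agents for each vertex of a unique game. The obstacle is that a matching might leave men unmatched in one region of the game and women unmatched in another, with few constraints between the two regions. An expansion hypothesis excludes this. We instead add edges along random walks of rapidly growing lengths, and let the agents prefer shorter walks. Some length is hardly used by the matching. Seen at that length, the shorter edges move too little mass to separate men from women, and the longer edges offer no protection against blocking.

\subsection{Tools}

A \emph{unique game} is a regular bipartite multigraph with vertex set $V$ and a label set $[R]$. Each oriented edge $(c,c')$ carries a permutation $\pi$ of $[R]$, and the reverse edge carries $\pi^{-1}$. A labelling $\lambda:V\to[R]$ satisfies the edge if $\pi(\lambda(c))=\lambda(c')$. The value $\val$ is the largest fraction of edges that a labelling satisfies. The UGC \cite{Khot,OAI} states that for every $\eta>0$ there is an $R$ for which it is NP-hard to distinguish $\val\ge1-\eta$ from $\val\le\eta$.\footnote{Regularity is no restriction. Let there be $m$ edges, where $m$ can be made large by repetition. Replace each vertex by as many copies as its degree, and spread each edge uniformly over the pairs of copies of its ends. This preserves the value and makes all weighted degrees $1$. Round the weights down to multiples of $m^{-3}$ and restore the degrees with arbitrary constraints. The value changes by $O(1/m)$.}

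Let $\Omega$ be a finite set with the uniform measure. For $X:\Omega^R\to[0,1]$, let $\Inf^{\le k}_a(X)$ be the degree-$k$ influence of coordinate $a$. These influences sum to at most $k$. We use the following consequence of the theorem of Dinur, Mossel and Regev.

\begin{theorem}[{\cite[Theorem 3.1]{DMR}}]\label{thm:dmr}
Let $T$ be a symmetric, irreducible and aperiodic stochastic matrix on $\Omega$. For every $\sigma>0$ there are $k\in\mathbb N$ and $\tau,\zeta>0$ such that the following holds for all $R$. If $X,Y:\Omega^R\to[0,1]$ have means at least $\sigma$, and $\min\{\Inf_a^{\le k}(X),\Inf_a^{\le k}(Y)\}<\tau$ for all $a\in[R]$, then $\langle X,T^{\otimes R}Y\rangle\ge\zeta$.
\end{theorem}

We also use explicit expanders (see \cite{HLW}). Taking their neighbourhoods and applying the mixing lemma gives the following standard fact.

\begin{prop}\label{prop:exp}
For every $\delta>0$ there is a $D$ such that, for every $\Delta$, one can construct in time polynomial in $\Delta$ sets $\Gamma(1),\dots,\Gamma(\Delta)\subseteq[\Delta]$ of size at most $D$ with the following property. Every subset of $[\Delta]$ with at least $\delta\Delta$ elements is disjoint from at most $\delta\Delta$ of these sets.
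\end{prop}

\subsection{The cores}

Fix a large even integer $Q$, and positive rational \emph{weights} $\omega_1,\dots,\omega_L$ with sum $1$. Let $\Omega=\{0,\dots,Q-1\}$. Let $T$ be the chain that moves from $i$ to $Q-1-i+s$, where $s$ is uniform in $\{-1,0,1\}$, and that moves to $Q-1-i$ instead if this value lies outside $\Omega$. The matrix $T$ is symmetric and irreducible, and it has a positive diagonal entry. Moreover, $T(i,i')>0$ implies $i+i'\le Q$.

\paragraph{Constants.}
Put $\beta=1/(LQ)$, $\sigma=\beta^2/4$ and $B=1/\sigma$. Take $k,\tau,\zeta$ from Theorem~\ref{thm:dmr}. Put $\delta=\sigma\zeta/8$ and take $D$ from Proposition~\ref{prop:exp}. Put $\Lambda=1+BD^2$ and $K_j=\Lambda^{2j}$ for $j=1,\dots,LB$. We call $j$ a \emph{scale}, and say that it \emph{belongs to type} $t\in[L]$ if $(t-1)B<j\le tB$. Finally, choose $\eta>0$ so small that
\begin{equation}\label{eq:eta}
(2k/\tau)^2\eta\le\sigma/2\qquad\text{and}\qquad 2\eta D^2\sum_jK_j\le1/Q .
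\end{equation}
None of these constants depends on $R$ or on the game.

\paragraph{Tests.}
A \emph{test} of scale $j$ consists of a start $(c,x)\in V\times\Omega^R$, a walk of length $2K_j$ from $c$, and $R$ values $s_a\in\{-1,0,1\}$. Let the walk end in $c'$, and let $\pi$ be the composition of its permutations. The test ends in $(c',y)$, where $y_{\pi(a)}$ is obtained from $x_a$ by the step of $T$ with the choice $s_a$.

By regularity and the symmetry of $T$, every element of $V\times\Omega^R$ is the start of equally many tests of scale $j$, and is the end of that same number. By repeating tests, we make this number equal to a common, polynomially bounded $\Delta$ for all scales, with every $\omega_t\Delta$ an integer. For each scale, number the tests at each start by $[\Delta]$. Separately, number the tests at each end by $[\Delta]$.

\paragraph{Agents.}
For $c\in V$ and $x\in\Omega^R$, create men $(c,x,i)$ with $i\in[\Delta]$. For each \emph{type} $t\in[L]$, also create women $(t,c,x,i)$ with $i\in[\omega_t\Delta]$. The agents with a given $c$ form the \emph{cloud} $c$. There are $n=|V|Q^R\Delta$ men, $n$ women, and $n$ tests of each scale.

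\paragraph{Edges.}
Join a man $(c,x,i)$ and a woman $(t,c,y,i')$ of the same cloud by an edge of scale $0$ if $x_a+y_a\le Q$ for all $a\in[R]$.

Next, consider a test from $(c,x)$ to $(c',y)$ whose scale $j$ belongs to type $t$. Let it have number $i$ at its start and number $i'$ at its end. Add an edge of scale $j$ between every man $(c,x,i_1)$ with $i_1\in\Gamma(i)$ and every existing woman $(t,c',y,i_2)$ with $i_2\in\Gamma(i')$. Each test creates at most $D^2$ edges. The type of an edge is the type of its woman.

\paragraph{Preferences.}
Women rank edges by scale, smaller being better, and tie edges of equal scale. Men rank edges by type and then by scale, in both cases smaller being better. Their remaining ties are either kept or broken arbitrarily.

\begin{lemma}[Soundness]\label{lem:sound}
Suppose that $\val\le\eta$. Then every matching $M$ of the core that is not blocked by an edge of positive scale has at least $(1-1/Q)n$ edges.
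\end{lemma}

\begin{proof}
Fix a type $t$. It suffices to show that fewer than $\beta n$ women of type $t$ are unmatched.

Among the $B$ scales belonging to $t$, choose a scale $j$ that has at most $n/B=\sigma n$ edges of $M$. Let $F$ consist of the edges of $M$ that have type at most $t$ and scale at most $j$. Let $X$ be the set of men not covered by $F$, and let $Y$ be the set of women of type $t$ not covered by $F$.

The scales belonging to earlier types are smaller than $j$. So a man in $X$ is unmatched, or holds an edge of type above $t$, or holds an edge of type $t$ and scale above $j$. A woman in $Y$ is unmatched or holds an edge of scale above $j$. Any edge of scale $j$ between $X$ and $Y$ would therefore block $M$, and so there is none.

Let $X_c(x)$ be the number of men $(c,x,\cdot)$ in $X$, divided by $\Delta$. Let $Y_c(y)$ be the number of women $(t,c,y,\cdot)$ in $Y$, divided by $\Delta$. Let $\bar X(c)$ and $\bar Y(c)$ be the means of $X_c$ and $Y_c$. Since $Y$ contains all unmatched women of type $t$, we may assume for a contradiction that $\Ex_c\bar Y(c)\ge\beta$.

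Let $P$ be the transition matrix of the random walk on the game. It is symmetric. Inner products on $V$ are taken with respect to the uniform measure.

\begin{claim}\label{cl:mix}
$\langle\bar X,P^{2K_j}\bar Y\rangle\ge2\sigma$.
\end{claim}
\begin{claimproof}
Let $\xi(c)$ be the number of women of cloud $c$ covered by $F$, minus the number of men of cloud $c$ covered by $F$, divided by $Q^R\Delta$. A cloud has $Q^R\Delta$ agents on each side, so $\bar X\ge\bar Y+\xi$. The function $\psi=P^{2K_j}\bar Y$ takes values in $[0,1]$. Hence
\[
\langle\bar X,\psi\rangle\ge\|P^{K_j}\bar Y\|^2+\langle\xi,\psi\rangle\ge4\sigma+\langle\xi,\psi\rangle .
\]
If $c_g$ and $c'_g$ denote the clouds of the man and the woman of $g$, then
\[
\langle\xi,\psi\rangle=\frac1n\sum_{g\in F}\bigl(\psi(c'_g)-\psi(c_g)\bigr).
\]
Edges of scale $0$ contribute nothing. Edges of scale $j$ contribute at most $\sigma$ in absolute value, by the choice of $j$.

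Let $1\le i<j$, and let $c,c'$ be the ends of a random walk of length $2K_i$. The eigenvalues of $P^2$ lie in $[0,1]$ and $\|\bar Y\|\le1$, so
\[
\Ex\bigl(\psi(c)-\psi(c')\bigr)^2=2\langle\psi,\psi-P^{2K_i}\psi\rangle
\le2\max_{0\le s\le1}s^{2K_j}(1-s^{K_i})\le\frac{K_i}{K_j}.
\]
The last step uses $1-s^{K_i}\le K_i(1-s)$ and $s^m(1-s)\le1/(m+1)$. There are $n$ tests of scale $i$, each creating at most $D^2$ edges. By the Cauchy--Schwarz inequality, scale $i$ contributes at most $D^2\Lambda^{i-j}$ in absolute value. The sum over $i<j$ is at most $D^2/(\Lambda-1)=\sigma$. Thus $|\langle\xi,\psi\rangle|\le2\sigma$.
\end{claimproof}

Let $\mathcal L(c)$ be the set of coordinates that have degree-$k$ influence at least $\tau$ on $X_c$ or on $Y_c$. It has at most $\ell=2k/\tau$ elements. Call a walk from $c$ to $c'$ \emph{consistent} if its permutation maps some element of $\mathcal L(c)$ into $\mathcal L(c')$.

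\begin{claim}\label{cl:list}
A random walk of length $2K_j$ is consistent with probability at most $\sigma/2$.
\end{claim}
\begin{claimproof}
Let $\hat P$ be the symmetric stochastic matrix on $V\times[R]$ that moves $(c,a)$ to $(c',\pi(a))$ along a random edge at $c$. Let $\chi$ be the indicator of the pairs $(c,a)$ with $a\in\mathcal L(c)$. We use the inner product that averages over $c$ and sums over $a$. The probability in question is at most
\[
\langle\chi,\hat P^{2K_j}\chi\rangle=\|\hat P^{K_j}\chi\|^2\le\|\hat P\chi\|^2\le\ell\cdot\Ex_c\max_a(\hat P\chi)(c,a),
\]
where the last step uses $\sum_a(\hat P\chi)(c,a)\le\ell$.

Label each vertex on one side of the game by a maximising $a$. Label each vertex on the other side by a random element of its list, or arbitrarily if the list is empty. The expected fraction of satisfied edges is at least $1/\ell$ times the average of the maximum over the first side. So this average is at most $\ell\eta$, for either side. The probability is thus at most $\ell^2\eta\le\sigma/2$.
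\end{claimproof}

By Claim~\ref{cl:mix}, a random walk of length $2K_j$ has $\bar X(c)\bar Y(c')\ge\sigma$ with probability at least $\sigma$. By Claim~\ref{cl:list}, with probability at least $\sigma/2$ it is in addition inconsistent. For such a walk, Theorem~\ref{thm:dmr} applies to $X_c$ and to $Y_{c'}$ with its coordinates relabelled by $\pi$. So a random test of scale $j$ satisfies
\[
\Ex\,[X_c(x)Y_{c'}(y)]\ge\sigma\zeta/2=4\delta .
\]

On the other hand, no test of scale $j$ creates an edge between $X$ and $Y$. So for a test with numbers $i$ and $i'$, either $\Gamma(i)$ misses the indices of the men $(c,x,\cdot)$ in $X$, or $\Gamma(i')$ misses the indices of the women $(t,c',y,\cdot)$ in $Y$. The number $i$ is uniform given the start, and $i'$ is uniform given the end. By Proposition~\ref{prop:exp}, the probability that both $X_c(x)\ge\delta$ and $Y_{c'}(y)\ge\delta$ is therefore at most $2\delta$. The expectation above is then at most $3\delta$, a contradiction.
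\end{proof}

We use two choices of weights.
\begin{itemize}
\item The core $J^*$ has $L=1$, and the men keep their ties. For this core we put $\mu=\frac12$.
\item For $\mu\in[1/e,1)$, the core $J_\mu$ has $L=m+1$, where $m=\lfloor(1-\mu)Q\rfloor$. Its weights are $\omega_t=1/(Q-t+1)$ for $t\le m$, and $\omega_L=1-\sum_{t\le m}\omega_t$. The men break their ties, so $J_\mu$ has one-sided ties.
\end{itemize}
Below, $o(1)$ denotes a quantity that tends to $0$ as $Q\to\infty$, uniformly over all games. In $J_\mu$ we have $\sum_{t\le m}\omega_t<\ln\frac Q{Q-m}\le1$. So $\omega_L>0$, and $\omega_L=1+\ln\mu+o(1)$.

Given a labelling $\lambda$, the \emph{state} of an agent with cloud $c$ and vector $x$ is $x_{\lambda(c)}$. In $J_\mu$, a woman is \emph{reserved} if she has type $L$ and state at most $Q-1-m$. The number of reserved women is
\[
\omega_L\frac{Q-m}{Q}\,n=\bigl(\mu(1+\ln\mu)+o(1)\bigr)n,
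\]
which is $o(1)\,n$ for $\mu=1/e$. No woman of $J^*$ is reserved. Two agents of the same cloud $c$, with vectors $x$ and $y$, are \emph{opposite} if $x_a+y_a=Q-1$ for all $a\ne\lambda(c)$.

\begin{lemma}[Completeness]\label{lem:comp}
Suppose that $\lambda$ satisfies at least a $1-\eta$ fraction of the edges of the game. Then each of the cores $J^*$ and $J_\mu$ has a matching $N$ of edges of scale $0$, and a set $Z$ of at most $2n/Q$ men, such that
\begin{enumerate}
\item $n-|N|=(\mu+o(1))n$, and $|N|$ does not depend on $\lambda$;
\item every edge blocking $N$ meets $Z$ or a reserved woman.
\end{enumerate}
In $J_\mu$, the matched men are those with state in $\{1,\dots,m\}$, the men of state $0$ belong to $Z$, and no reserved woman is matched.
\end{lemma}

\begin{proof}
Call an edge \emph{bad} if the states of its ends sum to more than $Q$. No edge of scale $0$ is bad. Neither is an edge created by a test whose walk uses only satisfied edges of the game. Each step of a random walk is a uniformly random edge, so by \eqref{eq:eta} there are at most $n/Q$ bad edges. Let $Z$ consist of their men and of the $n/Q$ men of state $0$.

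In $J^*$, match every man of state at most $Q/2$ to an opposite woman of the same state, using an edge of scale $0$. Then $|N|=(\frac12+\frac1Q)n$. An edge that is not bad has an end of state at most $Q/2$. This agent holds a first choice, so the edge does not block.

In $J_\mu$, for each $t\in[m]$, match the men of state $t$ to opposite women of type $t$ and state at most $Q-t$. This is possible. Once the cloud and the other coordinates are fixed, there are $\Delta$ such men and $(Q-t+1)\omega_t\Delta=\Delta$ such women, and every such man is joined to every such woman at scale $0$. We get $|N|=mn/Q$.

Consider an edge of type $t$ that is not bad and whose man has state $i\ge1$. If $i<t$, the man holds an edge of the better type $i$. If $i\ge t$, the woman has state at most $Q-t$. For $t\le m$ she then holds a first choice, and for $t=L$ she is reserved.
\end{proof}

\paragraph{Simple graphs.}
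A core may have parallel edges. Between each man and woman we may keep just one edge that is best for the man, and it is then also best for the woman. This keeps all edges of scale $0$, so Lemma~\ref{lem:comp} remains true. A matching blocked by a deleted edge is also blocked by the edge that was kept. So Lemma~\ref{lem:sound} still applies to every stable matching of the resulting simple graph, which is all that we need in the ordinal cases.

\subsection{Connecting the cores}\label{sec:layer}

A \emph{layered instance} is built from disjoint \emph{blocks}. Each block is a single edge or a core, and is declared \emph{upper} or \emph{lower}. All cores use the same game and the same $Q$, and $\eta$ is small enough for each of them. We add the following.
\begin{itemize}
\item Every upper woman gets a new man, her \emph{source}, who is adjacent only to her.
\item Every lower man gets a new woman, his \emph{sink}, who is adjacent only to him.
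\item Some upper men are joined to some lower women by \emph{links}.
\end{itemize}
Agents prefer all edges of their block to the added edges. Women tie all their links, and men order their links strictly in an arbitrary way. If all cores have one-sided ties, then so does the layered instance. Let $\nu$ be the total number of men in the blocks.

\begin{lemma}\label{lem:layer}
If $\val\le\eta$, then every weakly popular matching $M$ of a layered instance has at most $(1+2/Q)\nu$ edges.
\end{lemma}

\begin{proof}
Pass to a refinement favouring $M$. Choose a stable matching of each block in this refinement, and let $S$ be their union. By Lemma~\ref{lem:sound}, $S$ leaves at most $2\nu/Q$ agents of the blocks unmatched.

Consider the components of $M\triangle S$ that have more edges of $M$ than of $S$. They are paths whose ends are unmatched in $S$, so at most $2\nu/Q$ of them have an end in a block. As $|S|\le\nu$, it suffices to show that there are no others.

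Any other such path $H$ runs from a source to a sink, and so it contains a link. Its edges in $M$ partition its vertices. On an edge of $M$ inside a block, at least one end prefers $S$, because the edge does not block $S$. On a source or sink edge, the end in the block prefers $S$. On a link, both ends prefer $S$. So more than half of the vertices of $H$ prefer $S$ to $M$. As the refinement favours $M$, these preferences also hold in the original instance. Hence $M\triangle H$ defeats $M$, a contradiction.
\end{proof}

To exhibit large weakly popular matchings, we work in the two-level instance. Let $N'$ be a matching there, and give each matched agent the level of their edge. Let $g=(u,w)$ be an edge with both ends matched. By the definition of the two-level instance, a copy of $g$ can block $N'$ only in the following situations:
\begin{enumerate}
\item[(L1)] $u$ and $w$ have the same level, and $g$ blocks the projection of $N'$;
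\item[(L2)] $u$ has level $1$, $w$ has level $0$, and one of them prefers $g$ to their projected edge.
\end{enumerate}
Moreover, if all upper women have level $1$ and all lower men have level $0$, then no copy of a source or sink edge blocks.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We choose $Q$ large in terms of $\varepsilon$, and then choose $\eta$. All constructions take polynomial time. When $\val\ge1-\eta$, we fix a good labelling and use the matchings $N$ and sets $Z$ of Lemma~\ref{lem:comp}. In copies of $J_{1/e}$ we add the $o(1)\,n$ reserved women to $Z$. Thus, in both $J^*$ and $J_{1/e}$, the set $Z$ has size $o(1)\,n$ and meets every edge blocking $N$.

\begin{claim}\label{cl:smti}
The theorem holds for \smti, with $\rho=\frac23$ for two-sided ties and $\rho=\frac e{e+1}$ for one-sided ties.
\end{claim}
\begin{claimproof}
Take $J^*$ or $J_{1/e}$, respectively. Give each agent a new private neighbour, ranked last.

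Let $\val\le\eta$. A stable matching restricts to a stable matching $M_0$ of the core. By Lemma~\ref{lem:sound}, its size is at most $|M_0|+2(n-|M_0|)\le(1+1/Q)n$.

Let $\val\ge1-\eta$. Extend $N$ by matching each unmatched agent of the core to their private neighbour. The result has $(1+\mu+o(1))n$ edges, and all its blocking edges meet $Z$. By Lemma~\ref{lem:repair}, some stable matching has at least $(1+\mu-o(1))n$ edges. The ratio tends to $1/(1+\mu)$.
\end{claimproof}

\begin{claim}\label{cl:stab}
The theorem holds for popular output and stable benchmark, with $\rho=\frac45$ for two-sided ties and $\rho=\frac{2e}{2e+1}$ for one-sided ties.
\end{claim}
\begin{claimproof}
Take an upper and a lower copy of $J^*$ or $J_{1/e}$, respectively, and add all possible links. Here $\nu=2n$, and Lemma~\ref{lem:layer} covers the case $\val\le\eta$.

Let $\val\ge1-\eta$. Use $N$ in both copies. Match the remaining upper men to the remaining lower women by links. Match the remaining upper women to their sources and the remaining lower men to their sinks. All agents of the blocks are now matched, so no added edge blocks, and every blocking edge meets one of the sets $Z$. The size is $2n+(n-|N|)$. Lemma~\ref{lem:repair} gives a stable matching with at least $(2+\mu-o(1))n$ edges. The ratio tends to $2/(2+\mu)$.
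\end{claimproof}

\begin{claim}\label{cl:pop2}
The theorem holds for popular output and popular benchmark with two-sided ties and $\rho=\frac34$.
\end{claim}
\begin{claimproof}
Take $J^*$ as the upper block and $n-|N|$ single edges as lower blocks, and add all possible links. Here $\nu=(\frac32+o(1))n$, and Lemma~\ref{lem:layer} covers the case $\val\le\eta$.

Let $\val\ge1-\eta$. At level $1$, use $N$, match the remaining upper women to their sources, and match the remaining upper men to the lower women. At level $0$, match the lower men to their sinks.

Each single edge joins a man of level $0$ to a woman of level $1$, so its copies do not block. Both ends of a link have level $1$, and the woman does not prefer the link to her own. By (L1), every blocking copy is therefore a copy of a core edge that meets $Z$. The size is $\nu+n-|N|=(2+o(1))n$. Lemma~\ref{lem:repair}, applied in the two-level instance, and Proposition~\ref{prop:two} give a weakly popular matching with at least $(2-o(1))n$ edges.
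\end{claimproof}

\begin{claim}
The theorem holds for popular output and popular benchmark with one-sided ties and $\rho=\frac\kappa{\kappa+1}$.
\end{claim}
\begin{claimproof}
Let $\mu=1/(e-1)$. Let $m_1\ge m_2$ be the values of $m$ in $J_{1/e}$ and $J_\mu$, and let $\omega$ be the weight of the last type in $J_\mu$.

The lower blocks are copies of $J_\mu$, with $n_2$ men in total. The upper blocks are copies of $J_{1/e}$, with $n_1$ men in total, together with $n_0$ single edges. Choose polynomially many copies of each core so that
\begin{equation}\label{eq:bal}
n_1(Q-1-m_1)=n_2\,\omega\,(Q-m_2).
\end{equation}
Let $n_0=n_2(1-\omega)(Q-m_2)/Q$. This is the number of lower women who are neither matched by the matchings $N$ nor reserved. Then
\[
\frac{\nu}{n_2}=1+e\mu(1+\ln\mu)-\mu\ln\mu+o(1)=\kappa\mu+o(1).
\]

Link the man of each single edge to every lower woman. Link an upper core man with cloud $c$ and vector $x$ to a lower woman of the last type with the same cloud $c$ and vector $y$ whenever
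\begin{equation}\label{eq:link}
x_a\le m_1\quad\text{or}\quad y_a\le Q-1-m_2\qquad\text{for every }a\in[R].
\end{equation}
Lemma~\ref{lem:layer} covers the case $\val\le\eta$.

Let $\val\ge1-\eta$. We build a matching of the two-level instance.
\begin{itemize}
\item At level $1$, use $N$ in the upper cores, and match all other upper women to their sources.
\item At level $1$, match the upper core men of state above $m_1$ to opposite reserved women of the lower cores. By \eqref{eq:bal}, the two groups are equally large for each cloud and each choice of the other coordinates. All such pairs satisfy \eqref{eq:link}: at coordinate $\lambda(c)$ because the woman is reserved, and elsewhere because $m_1\ge m_2$.
\item At level $0$, use $N$ in the lower cores. Match the remaining lower women to the men of the single edges, and match the remaining lower men to their sinks.
\end{itemize}
All women of the blocks are matched. The only unmatched men of the blocks are the upper core men of state $0$, and they lie in the sets $Z$. The size is $\nu+(\mu+o(1))n_2=(1+1/\kappa+o(1))\nu$.

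We check that no copy of an edge avoiding the sets $Z$ blocks. Source and sink edges are safe, as noted above. An upper core edge has both ends at level $1$, so it is safe by (L1) and Lemma~\ref{lem:comp}. A single edge, and a lower core edge at a reserved woman, joins a man of level $0$ to a woman of level $1$. Any other lower core edge has both ends at level $0$, and is safe by (L1) and Lemma~\ref{lem:comp}.

It remains to consider a link. No lower woman prefers a link to her own edge, so only (L2) can apply, with the man preferring the link. This man has level $1$, so he lies in an upper core. He holds no core edge, so his state exceeds $m_1$. By \eqref{eq:link} at coordinate $\lambda(c)$, the woman is then reserved and has level $1$. So (L2) does not apply either.

Lemma~\ref{lem:repair} and Proposition~\ref{prop:two} now give a weakly popular matching with at least $(1+1/\kappa-o(1))\nu$ edges.
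\end{claimproof}

\begin{claim}
The theorem holds for the three entries with one-sided thresholds.
\end{claim}
\begin{claimproof}
Take the instances built from $J^*$ in Claims~\ref{cl:smti}--\ref{cl:pop2}, keeping the parallel edges, and let the men break their ties. Represent all rankings by integer values and thresholds $1$, with one exception. At its woman, each edge of scale $0$ gets a threshold so large that she prefers it only to $\emptyset$.

Let $\val\le\eta$. A stable matching is not blocked by an edge of positive scale, so the bound of Claim~\ref{cl:smti} is unchanged. Now let $M$ be $\gamma$-popular. Delete the edges of scale $0$ outside $M$, and reset the thresholds of those in $M$ to $1$. The thresholds of edges of $M$ play no role when $M$ is challenged, so $M$ is weakly popular in the resulting ordinal instance. Lemma~\ref{lem:sound} needs only the edges of positive scale. Hence the proof of Lemma~\ref{lem:layer} applies to this instance and gives the same bound.

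Let $\val\ge1-\eta$. In the matchings constructed in the three claims, all women of the cores are matched. In Claim~\ref{cl:pop2}, all agents of the core also have the same level. So no edge of scale $0$ gives rise to a blocking edge or copy. An edge of positive scale that is not bad has an end who holds an edge of scale $0$, and this agent does not prefer it. The checks for the edges outside the cores are unchanged. Lemma~\ref{lem:repair} and Proposition~\ref{prop:two} hold with thresholds, so we obtain the same sizes as before.
\end{claimproof}

The claims cover every entry of Table~\ref{tab}.
\end{proof}

\section{Conclusion and future work}\label{sec:concl}

Under the UGC, and hence under $\mathrm P\ne\mathrm{NP}$ given \cite{OAI}, we have determined the best ratios for weakly popular and weakly stable matchings with two-sided and with one-sided ties. The guarantees of \cite{CG} can be improved for one-sided ties. They cannot be improved as soon as both sides have ties or one side has thresholds.

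Our hard instances have long ties, so the best ratios for weak popularity with ties of bounded length remain open. We also do not know whether the guarantees of Theorem~\ref{thm:alg} can be obtained without linear programming. Finally, our reduction relies on preferences between scales. It does not show that the factor-two hardness of bipartite minimum maximal matching in \cite{DMM} follows from the UGC alone.

\end{document}
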